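\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cell}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Morse index, the virial identity and the instability of real soliton clusters for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two or more dimensions, the focusing nonlinear Schr\"odinger equation has real standing waves made of many well separated solitons of both signs. We prove that every such cluster is spectrally unstable, even when each soliton is stable on its own. The separation required does not depend on the number of solitons. We assume no symmetry or nondegeneracy, and the distances between neighbors need not be comparable. We also give lower bounds for the number and size of the real unstable eigenvalues. For an evenly spaced cluster, their number is at least proportional to the number of solitons. The proof uses a virial identity to show that the matrix coupling the phases of the solitons has almost vanishing weighted trace. For power nonlinearities, orbital instability follows.
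\end{abstract}

\tableofcontents

\section{Introduction}\label{S:intro}

Solitary waves that are far apart behave like particles and exert forces on one another through their tails. When these forces balance, the waves form a stationary cluster, sometimes called a soliton molecule. Whether a cluster can be observed depends on its stability. This is not decided by the stability of its constituents, because every soliton brings neutral modes, associated with its phase and position, and the interaction moves the corresponding eigenvalues away from zero.

We study this question for the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
i\psi_t+\Delta\psi+f(\psi)=0,\qquad x\in\R^N,\quad N\ge2,
\end{equation}
where $f$ is real on $\R$ and $f(e^{i\vartheta}s)=e^{i\vartheta}f(s)$. A real standing wave is a solution $e^{it}u(x)$ with $u$ real-valued, so that
\begin{equation}\label{eq:stat}
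-\Delta u+u=f(u).
\end{equation}
The main example is
\begin{equation}\label{eq:power}
f(u)=|u|^{p-1}u,\qquad p>1,\quad (N-2)p<N+2 .
\end{equation}
In this case \eqref{eq:stat} has a unique positive radial solution in $H^1$ \cite{Kwo89}, the ground state, which is orbitally stable for $p<1+4/N$ \cite{CL82}.

The other standing waves for \eqref{eq:power} are called excited states, and it is a long-standing question whether all of them are unstable. The basic criterion is due to Jones \cite{Jon88} and Grillakis \cite{Gri88}. It compares the Morse indices of two self-adjoint operators, and it gives the instability of the real radial excited states for $p>1+4/N$. When $p<1+4/N$, finer information about these indices is needed. In that range, Mizumachi \cite{Miz07} proved that planar vortices of large spin are unstable, and numerical spectra of excited states appear in \cite{CGNT07}. Cuccagna \cite{Cuc09} studied a nonlinear instability mechanism that relies on a Fermi golden rule.

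A large family of nonradial excited states is obtained by gluing. Musso, Pacard and Wei \cite{MPW12} constructed clusters of positive and negative solitons with dihedral symmetry in every dimension $N\ge2$, and their nondegeneracy was proved in \cite{AMW19}. Ao, Musso, Pacard and Wei \cite{AMPW16} built planar clusters on general balanced networks, including clusters with no symmetry at all. With so much freedom in the design, one may ask: \textit{can some arrangement of well separated positive and negative solitons be stable?} For multi-pulses on the line \cite{San98} and on the lattice $\mathbb Z$ \cite{PKF05}, stability is governed by a tridiagonal matrix. On the lattice, alternating signs do give spectrally stable states. In $\R^N$ the interaction graph is not known in advance, and the number of solitons may grow with their separation. To our knowledge, the question has remained open.

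We show that the answer is no. Our strategy follows the pattern of Earnshaw's theorem in electrostatics, which rests on the fact that a nonzero symmetric matrix with zero trace is indefinite. Here the matrix describes the coupling between the phases of the solitons, and the balance of forces makes a weighted version of its trace negligible. A Morse index count then turns its positive eigenvalues into unstable eigenvalues of the standing wave.

\subsection{Mathematical Preliminaries}

We make the following assumptions on the nonlinearity and on the building blocks.

\begin{hypothesis}\label{hyp:f}
The function $f\in C^1(\R)$ is odd, and there are $\alpha\in(0,1]$ and $C>0$ such that $|f'(s)|\le C|s|^\alpha$ for $|s|\le1$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:Q}
The set $\mathcal Q$ is a finite nonempty set of positive radial solutions of \eqref{eq:stat} in $H^1\cap L^\infty$.
\end{hypothesis}

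Both hold for \eqref{eq:power}, with $\mathcal Q$ consisting of the ground state.

\begin{definition}\label{def:cluster}
Let $0<\delta<1$. A real solution $u\in H^1\cap L^\infty$ of \eqref{eq:stat} is a $\delta$-cluster if there are $k\ge2$ points $x_i\in\R^N$, signs $\sigma_i=\pm1$ and profiles $Q_i\in\mathcal Q$ such that
\[
\min_{i\ne j}|x_i-x_j|\ge\frac1\delta,\qquad
\Big\|u-\sum_{i=1}^k\sigma_iQ_i(\cdot-x_i)\Big\|_{L^\infty}\le\delta .
\]
\end{definition}

Substituting $\psi=e^{it}(u+a+ib)$ into \eqref{eq:NLS} and linearizing leads to the eigenvalue problem
\begin{equation}\label{eq:evp}
L_-b=\lambda a,\qquad L_+a=-\lambda b,\qquad a,b\in H^2(\R^N),
\end{equation}
where
\[
L_+=-\Delta+1-f'(u),\qquad L_-=-\Delta+1-V,\qquad V=f(u)/u,
\]
and $V=0$ where $u=0$. The wave is spectrally unstable if \eqref{eq:evp} has an eigenvalue with positive real part. We count eigenvalues with geometric multiplicity.

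Let $G$ be the convolution kernel of $(1-\Delta)^{-1}$. It is positive, radial and decreasing, and we write $G(r)$ for its value at $|x|=r$. Both $G$ and $\nabla G$ are integrable, and
\begin{equation}\label{eq:G}
G(r)\sim c_N\,r^{-(N-1)/2}e^{-r},\qquad G'(r)\sim-G(r)\qquad\text{as }r\to\infty .
\end{equation}
To a cluster we associate the distances and the total load
\[
d_{ij}=|x_i-x_j|,\qquad d_i=\min_{j\ne i}d_{ij},\qquad D=\min_id_i,\qquad \T=\sum_{i=1}^kd_i\,G(d_i).
\]

Throughout, $c$ and $C$ are positive constants that depend only on $N$, $f$ and $\mathcal Q$, and $\delta$ is small in terms of these data. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly over all $\delta$-clusters and all indices. In particular, every estimate is uniform in $k$. The centers are at least a unit distance apart, so a ball of radius $r$ contains at most $C(1+r)^N$ of them. Hence, for every nonempty index set $I$ and all $0\le s'<s$,
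\begin{equation}\label{eq:pack}
\sum_{j\in I}e^{-s|x-x_j|}\le C_{s,s'}\exp\Big(-s'\min_{j\in I}|x-x_j|\Big).
\end{equation}
The next lemma records the basic properties of a cluster.

\begin{lemma}\label{lem:basic}
Let $u$ be a $\delta$-cluster. Set $\rho(x)=\min_j|x-x_j|$, $\theta=1-\alpha/4$ and $F(s)=\int_0^sf$. There are constants $c_0,c_1\in(0,1)$ such that the following hold for small $\delta$.
\begin{enumerate}[a)]
\item $|V|\le Ce^{-\alpha\theta\rho}$, $\;|f(u)|\le Ce^{-(1+\alpha/2)\rho}$ and $|F(u)|\le Ce^{-(2+\alpha/4)\rho}$.
\item There is a $k$-dimensional subspace of $H^2$ on which $\langle L_+a,a\rangle\le-c_1\|a\|^2$.
\item The operator $L_-$ has at most $k$ eigenvalues below $c_0$.
\end{enumerate}
Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^N)$.
\end{lemma}
\begin{proof}
See Appendix \ref{A:basic}.
\end{proof}

\subsection{Statement of Main Results}

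\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:f} and \ref{hyp:Q}. There are $\delta_0,c>0$, depending only on $N$, $f$ and $\mathcal Q$, such that every $\delta_0$-cluster is spectrally unstable. More precisely, \eqref{eq:evp} has at least
\[
\left\lceil c\,\frac{\T}{D\,G(D)}\right\rceil\ge1
\]
real eigenvalues $\lambda>0$ satisfying
\[
\lambda^2\ge c\,\frac{\sum_id_i\,G(d_i)}{\sum_id_i}.
\]
\end{theorem}

\begin{remark}
No relation between $k$ and $D$ is imposed, and the distances $d_i$ may be of very different sizes. The operators $L_\pm$ may have kernels of any dimension. We make no assumption on the stability or nondegeneracy of the profiles in $\mathcal Q$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} settles the question for real clusters. It does not decide the stability of all excited states; see \S\ref{S:future}.
\end{remark}

In \S\ref{S:index} we relate real unstable eigenvalues to the spectra of $L_+$ and $L_-$. In \S\ref{S:count} we locate small positive eigenvalues of $L_-$ and prove Theorem \ref{thm:main}. Consequences, including orbital instability, are given in \S\ref{S:appl}, and open questions in \S\ref{S:future}. The appendix contains two technical proofs and an example.

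\section{Real Eigenvalues and the Morse Index}\label{S:index}

Eliminating $b$ from \eqref{eq:evp} formally gives $(L_++\lambda^2L_-^{-1})a=0$. This is a self-adjoint family in $\lambda$. If its Morse index is larger for small $\lambda$ than for large $\lambda$, then some of its eigenvalues must cross zero in between. This is the idea behind the Jones--Grillakis criterion \cite{Jon88,Gri88}; see \cite{CCLM23} for a formulation in terms of the Maslov index. We need a version that also bounds the location of the crossings, so we include the proof.

\begin{theorem}\label{thm:index}
Let $L_\pm=-\Delta+1-V_\pm$, where $V_\pm$ are real, bounded and tend to zero at infinity. Let $c_1>0$ and $0<\mu<1$, and suppose that
\begin{enumerate}[i)]
\item $\langle L_+a,a\rangle\le-c_1\|a\|^2$ on a $k$-dimensional subspace $E\subset H^2$;
\item $L_-$ has $n<k$ eigenvalues below $\mu$.
\end{enumerate}
Then \eqref{eq:evp} has at least $k-n$ real eigenvalues $\lambda\ge\sqrt{c_1\mu}$.
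\end{theorem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $X=(\ker L_-)^\perp$, and let $S$ be the restriction of $L_-$ to $X$. The essential spectrum of $L_-$ is $[1,\infty)$, so $S^{-1}$ is bounded. With $W=V_+-V_-$, define the self-adjoint operators
\[
H(\lambda)=\Pi L_++\lambda^2S^{-1}=S+\lambda^2S^{-1}-\Pi W
\]
on $X$, with domain $H^2\cap X$. Since $\Pi W$ is relatively compact, the essential spectrum of $H(\lambda)$ lies in $[1,\infty)$. Its min-max values $\nu_1(\lambda)\le\nu_2(\lambda)\le\cdots$ are continuous in $\lambda$, and those below $1$ are eigenvalues. Let $n_0$ be the number of negative eigenvalues of $L_-$.

On the positive spectral subspace of $S$, which has codimension $n_0$ in $X$, we have $S+\lambda^2S^{-1}\ge2\lambda$. Therefore $\nu_{n_0+1}(\lambda)>0$ when $2\lambda>\|W\|_{L^\infty}$.

Next, let $E'$ consist of the elements of $E$ that are orthogonal to the eigenfunctions of $L_-$ with eigenvalues in $[0,\mu)$. Then $E'\subset X$ and $\dim E'\ge k-(n-n_0)$. For $a\in E'$ the spectral theorem gives $\langle S^{-1}a,a\rangle\le\mu^{-1}\|a\|^2$, and so
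\[
\langle H(\lambda)a,a\rangle\le(-c_1+\lambda^2/\mu)\|a\|^2 .
\]
Thus $\nu_{n_0+k-n}(\lambda)<0$ when $\lambda^2<c_1\mu$.

It follows that each of the $k-n$ functions $\nu_{n_0+1},\dots,\nu_{n_0+k-n}$ vanishes at some $\lambda\ge\sqrt{c_1\mu}$. If $m$ of them vanish at the same $\lambda$, then $\dim\ker H(\lambda)\ge m$. Given $a\in\ker H(\lambda)$, put $b=-\lambda^{-1}L_+a$. Then $\Pi b=\lambda S^{-1}a$ and $b-\Pi b\in\ker L_-$. Hence $b\in H^2$ and $L_-b=\lambda a$, so $(a,b)$ solves \eqref{eq:evp}.
\end{proof}

\section{Counting Unstable Eigenvalues via the Stress Matrix}\label{S:count}

By Lemma \ref{lem:basic} and Theorem \ref{thm:index}, each eigenvalue of $L_-$ in $(0,c_0)$ produces an unstable eigenvalue. We find such eigenvalues in four steps. First, we split $u$ exactly into $k$ pieces and compute their interactions. Second, we show that on the span of the pieces $L_-$ is represented, up to a small error, by a $k\times k$ matrix $\Omega$. Third, we derive a virial identity. Finally, we use this identity to control a weighted trace of $\Omega$.

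The main difficulty is that the interactions may have many different orders of magnitude, and a few strong ones may be balanced by very many weak ones. We therefore measure each error against the local interaction $G(d_i)$, rather than against $G(D)$.

\subsection{Decomposition of a Cluster}

Let $\cell_i=\{x:|x-x_i|=\rho(x)\}$ be the Voronoi cell of $x_i$, and define
\[
g_i=\mathbf 1_{\cell_i}f(u),\qquad u_i=G*g_i\in H^2 .
\]
The cells cover $\R^N$ and overlap in sets of measure zero, so $u=\sum_iu_i$. By Lemma \ref{lem:basic}a) and \eqref{eq:G},
\begin{equation}\label{eq:gi}
|g_i(x)|\le Ce^{-(1+\alpha/2)|x-x_i|},\qquad |u_i(x)|\le C_s\,e^{-s|x-x_i|}\quad\text{for each }0<s<1 .
\end{equation}
The interaction and the force between two pieces are
\[
w_{ij}=\iint g_i(x)G(x-y)g_j(y)\,dx\,dy,\qquad
P_{ij}=\iint g_i(x)\nabla G(x-y)g_j(y)\,dx\,dy .
\]
Note that $w_{ji}=w_{ij}$ and $P_{ji}=-P_{ij}$. The following asymptotics are of the type found in \cite{BL90}.

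\begin{lemma}\label{lem:interaction}
There are constants $\kappa_Q>0$, $Q\in\mathcal Q$, such that for $i\ne j$
\[
w_{ij}=\big(\sigma_i\sigma_j\kappa_{Q_i}\kappa_{Q_j}+o(1)\big)G(d_{ij}),\qquad
P_{ij}=-w_{ij}\frac{x_i-x_j}{d_{ij}}+o(1)\,G(d_{ij}).
\]
In particular, $c\,G(d_{ij})\le|w_{ij}|\le C\,G(d_{ij})$.
\end{lemma}
\begin{proof}
See Appendix \ref{A:interaction}.
\end{proof}

Only certain pairs contribute at leading order.

\begin{definition}
A pair $\{i,j\}$ with $i\neq j$ is a bond if $d_{ij}\le d+\sqrt d$, where $d=\min(d_i,d_j)$.
\end{definition}

Since $d\ge1/\delta$, every bond satisfies
\begin{equation}\label{eq:bond}
\max(d_i,d_j)\le d_{ij}\le(1+\sqrt\delta)\min(d_i,d_j).
\end{equation}

\begin{lemma}\label{lem:bonds}
For small $\delta$ the following hold.
\begin{enumerate}[a)]
\item Each index belongs to at most $C$ bonds.
\item The sum of $d_{ij}G(d_{ij})$ over the pairs that are not bonds is $o(1)\T$.
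\item The sum of $d_{ij}G(d_{ij})$ over the bonds lies between $c\T$ and $C\T$.
\item For each $i$, we have $\sum_{j\ne i}d_{ij}G(d_{ij})\le CD\,G(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of a):} If $\{i,j\}$ is a bond, then $d_{ij}\le2d_i$ and $d_j\ge d_i/2$ by \eqref{eq:bond}. So the centers bonded to $x_i$ lie in a ball of radius $2d_i$ and are at least $d_i/2$ apart. Comparing volumes bounds their number.

\textit{Proof of b):} Assign each such pair to a member $i$ with $d_i\le d_j$. By \eqref{eq:G}, the pairs assigned to $i$ contribute at most
\[
C\sum_{m\ge\lfloor d_i+\sqrt{d_i}\rfloor}m^{N+1}e^{-m}\le Cd_i^{N+1}e^{-d_i-\sqrt{d_i}}=o(1)\,d_iG(d_i).
\]
Now sum over $i$.

\textit{Proof of c):} A bond containing $i$ contributes at most $2d_iG(d_i)$, so the upper bound follows from a). Choose a nearest neighbor for each index. Each pair is chosen at most twice, so $\T\le2\sum_{i<j}d_{ij}G(d_{ij})$. The lower bound now follows from b).

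\textit{Proof of d):} For each integer $m\ge1$, at most $Cm^N$ indices $j$ satisfy $mD\le d_{ij}<(m+1)D$. By \eqref{eq:G}, each contributes at most $Cm\,e^{-(m-1)D}DG(D)$. The sum over $m$ is at most $CDG(D)$.
\end{proof}

\subsection{Reduction to the Stress Matrix}

Define the symmetric $k\times k$ matrix $\Omega$ by
\[
z^T\Omega z=\sum_{i<j}w_{ij}(z_i-z_j)^2,\qquad z\in\R^k .
\]
We call it the stress matrix, by analogy with rigidity theory \cite{Con82}. In the particle description of interacting solitons \cite{GO81}, it is the Hessian of the interaction energy with respect to the phases.

\begin{lemma}\label{lem:reduction}
For $z\in\R^k$, let $\varphi_z=\sum_iz_iu_i$. Then $\|\varphi_z\|^2\le C|z|^2$ and
\[
\big|\langle L_-\varphi_z,\varphi_z\rangle-z^T\Omega z\big|+\|L_-\varphi_z\|^2\le o(1)\sum_iG(d_i)z_i^2 ,
\]
where the $o(1)$ term does not depend on $z$.
\end{lemma}

\begin{proof}
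Set $\zeta=\sum_iz_i\mathbf 1_{\cell_i}$, $\;r_i=\mathbf 1_{\cell_i}u-u_i$ and $r=\sum_iz_ir_i=\zeta u-\varphi_z$. Since $(1-\Delta)\varphi_z=V\zeta u$, we have $L_-\varphi_z=Vr$. Moreover,
\[
\int V\zeta^2u^2=\sum_iz_i^2\int g_iu=\sum_{i,j}w_{ij}z_i^2,\qquad
\int V\zeta u\,\varphi_z=\sum_{i,j}w_{ij}z_iz_j .
\]
The difference of these two expressions is $z^T\Omega z$. We obtain the exact formula
\[
\langle L_-\varphi_z,\varphi_z\rangle=\int Vr\,(\zeta u-r)=z^T\Omega z-\int Vr^2 .
\]
As $|V|\le C$, it remains to estimate $\int|V|r^2$.

Fix $i$, and write $s_i=|x-x_i|$ and $\rho_i=\min_{j\ne i}|x-x_j|$. Then $\rho=\min(s_i,\rho_i)$ and $s_i+\rho_i\ge d_i$. On $\cell_i$ we have $r_i=\sum_{j\ne i}u_j$ and $\rho_i\ge s_i$. Outside $\cell_i$ we have $r_i=-u_i$ and $s_i\ge\rho_i$. In both cases \eqref{eq:gi} and \eqref{eq:pack} give $|r_i|\le Ce^{-\theta\max(s_i,\rho_i)}$. Let $\gamma=\alpha/24$. Since $(1+\alpha/2)\theta\ge1+3\gamma$,
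\[
\alpha\theta\min(s_i,\rho_i)+2\theta\max(s_i,\rho_i)\ge(1+\alpha/2)\theta\,(s_i+\rho_i)\ge(1+\gamma)d_i+2\gamma s_i .
\]
Together with Lemma \ref{lem:basic}a), this shows that $|V|^{1/2}|r_i|\le Ce^{-(1+\gamma)d_i/2}e^{-\gamma s_i}$. The Cauchy--Schwarz inequality and \eqref{eq:pack} then yield
\[
\int|V|r^2\le C\int\Big(\sum_je^{-\gamma s_j}\Big)\Big(\sum_iz_i^2e^{-(1+\gamma)d_i}e^{-\gamma s_i}\Big)dx\le C\sum_ie^{-(1+\gamma)d_i}z_i^2 .
\]
By \eqref{eq:G}, $e^{-(1+\gamma)d_i}=o(1)G(d_i)$. The same use of the Cauchy--Schwarz inequality, with \eqref{eq:gi}, gives $\|\varphi_z\|^2\le C|z|^2$.
\end{proof}

\subsection{The Virial Identity}

Maxwell \cite{Max70} observed that in a finite frame in equilibrium without external forces, the products of signed tension and length sum to zero. The next result is the analogue for a cluster.

\begin{proposition}\label{prop:virial}
We have $\sum_{i<j}d_{ij}w_{ij}=o(1)\T$.
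\end{proposition}

\begin{proof}
Let $\mathbf n_i$ be the outward unit normal of the convex polyhedron $\cell_i$. Since $\nabla u=\sum_j\nabla G*g_j$ and $P_{ii}=0$, the divergence theorem gives
\[
\sum_{j\ne i}P_{ij}=\int_{\cell_i}f(u)\nabla u\,dx=\int_{\partial\cell_i}F(u)\,\mathbf n_i\,dS .
\]
For unbounded cells this is justified by the decay in Lemma \ref{lem:basic}a). On a common face $\Gamma_{ij}=\cell_i\cap\cell_j$ we have $\mathbf n_i=-\mathbf n_j=(x_j-x_i)/d_{ij}$. Taking the inner product with $x_i$ and summing over $i$, we find
\begin{equation}\label{eq:virial}
\sum_{i<j}(x_i-x_j)\cdot P_{ij}=-\sum_{i<j}d_{ij}\int_{\Gamma_{ij}}F(u)\,dS .
\end{equation}
The face $\Gamma_{ij}$ lies in a hyperplane, and on it $\rho=|x-x_i|\ge d_{ij}/2$. By Lemma \ref{lem:basic}a),
\[
\int_{\Gamma_{ij}}|F(u)|\,dS\le Ce^{-(1+\alpha/16)d_{ij}}\int_{\Gamma_{ij}}e^{-\alpha|x-x_i|/8}\,dS=o(1)\,G(d_{ij}).
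\]
Inserting this and Lemma \ref{lem:interaction} into \eqref{eq:virial} gives
\[
\sum_{i<j}d_{ij}w_{ij}=o(1)\sum_{i<j}d_{ij}G(d_{ij}).
\]
The last sum is at most $C\T$ by parts b) and c) of Lemma \ref{lem:bonds}.
\end{proof}

\begin{remark}
It is important that \eqref{eq:virial} is exact and involves only differences of centers. An approximate force balance at each center, multiplied by $x_i$, would produce errors that grow with the diameter of the cluster.
\end{remark}

\subsection{Positive Eigenvalues of the Stress Matrix}

We now show that $\Omega$ has positive eigenvalues, and that they survive the subtraction of a small diagonal matrix.

\begin{proposition}\label{prop:trace}
There is $c_2>0$ such that the following holds for small $\delta$. If $\tau_i\ge0$ and $\sum_id_i\tau_i\le c_2\T$, then $\Omega-\diag(\tau_i)$ has at least $c\,\T/(DG(D))$ positive eigenvalues.
\end{proposition}

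\begin{proof}
Let $\Lambda=\diag(\sqrt{d_i})$ and $M=\Lambda(\Omega-\diag(\tau_i))\Lambda$. By Sylvester's law of inertia, it suffices to count the positive eigenvalues of $M$.

We first estimate the trace. For a bond, $d_i+d_j=(2+o(1))d_{ij}$ by \eqref{eq:bond}. For every pair, $d_i+d_j\le2d_{ij}$. Lemmas \ref{lem:interaction} and \ref{lem:bonds} and Proposition \ref{prop:virial} therefore give
\begin{equation}\label{eq:trace}
\tr(\Lambda\Omega\Lambda)=\sum_{i<j}(d_i+d_j)w_{ij}=2\sum_{i<j}d_{ij}w_{ij}+o(1)\T=o(1)\T .
\end{equation}

Next we bound from below the sum $\|M\|_1$ of the absolute values of the eigenvalues of $M$. Let $B_{ij}=-\operatorname{sign}w_{ij}$ if $\{i,j\}$ is a bond, and let all other entries of $B$, including the diagonal ones, be zero. The matrix $B$ is symmetric, and its operator norm is at most $C$ by Lemma \ref{lem:bonds}a). Hence, by \eqref{eq:bond}, Lemma \ref{lem:interaction} and Lemma \ref{lem:bonds}c),
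\[
C\|M\|_1\ge\tr(MB)=2\sum_{\text{bonds}}\sqrt{d_id_j}\,|w_{ij}|\ge c\T .
\]
This estimate does not involve the $\tau_i$, so we may fix $c_2$ with $\|M\|_1\ge4c_2\T$. By \eqref{eq:trace} and the assumption on the $\tau_i$, we have $\tr M\ge-2c_2\T$ for small $\delta$. The sum of the positive eigenvalues of $M$ is therefore
\[
\tfrac12\big(\|M\|_1+\tr M\big)\ge c_2\T .
\]

Finally, $M\le\Lambda\Omega\Lambda$. Since $d_i,d_j\le d_{ij}$, the absolute values of the entries in row $i$ of $\Lambda\Omega\Lambda$ sum to at most $2\sum_{j\ne i}d_{ij}|w_{ij}|$. By Lemma \ref{lem:bonds}d), every eigenvalue of $M$ is thus at most $CDG(D)$. Dividing $c_2\T$ by this bound proves the claim.
\end{proof}

We can now prove the main result. To pass from $\Omega$ to $L_-$ we use a quadratic bound in the spirit of Temple's inequality \cite{RS78}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu=c_3\T/\sum_id_i$, with $c_3>0$ to be chosen. Since $\mu\le c_3G(D)$, we have $\mu<c_0$ for small $\delta$. Let $J$ be the number of eigenvalues of $L_-$ in $[\mu,c_0)$. Let $Y\subset\R^k$ consist of those $z$ for which $\varphi_z$ is orthogonal to the corresponding eigenfunctions. Then $Y$ has codimension at most $J$.

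Every real $t\notin[\mu,c_0)$ satisfies $t\le\mu+t^2/c_0$. By the spectral theorem,
\[
\langle L_-\varphi_z,\varphi_z\rangle\le\mu\|\varphi_z\|^2+c_0^{-1}\|L_-\varphi_z\|^2,\qquad z\in Y .
\]
Lemma \ref{lem:reduction} now gives
\[
z^T\Omega z\le\sum_i\tau_iz_i^2\quad\text{for }z\in Y,\qquad \tau_i=C\mu+\eta\,G(d_i),
\]
where $0\le\eta=o(1)$, and neither $C$ nor $\eta$ depends on $c_3$. Thus $\Omega-\diag(\tau_i)$ has at most $J$ positive eigenvalues. On the other hand, $\sum_id_i\tau_i=(Cc_3+\eta)\T$. This is at most $c_2\T$ if we take $c_3=c_2/(2C)$ and $\delta$ small. Proposition \ref{prop:trace} implies
\[
J\ge c\,\frac{\T}{D\,G(D)}>0 .
\]
By Lemma \ref{lem:basic}c), $L_-$ has at most $k-J$ eigenvalues below $\mu$. By Lemma \ref{lem:basic}b) and Theorem \ref{thm:index}, the problem \eqref{eq:evp} has at least $J$ real eigenvalues $\lambda\ge\sqrt{c_1\mu}$. Since $J$ is an integer, the theorem follows.
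\end{proof}

\section{Applications}\label{S:appl}

\subsection{Evenly Spaced Clusters}

When the nearest-neighbor distances differ by a bounded amount, the number of unstable modes is at least proportional to the size of the cluster.

\begin{corollary}\label{cor:even}
For each $K\ge0$ there is $c_K>0$, depending only on $K$, $N$, $f$ and $\mathcal Q$, with the following property. If a $\delta_0$-cluster of $k$ solitons satisfies $d_i\le D+K$ for all $i$, then \eqref{eq:evp} has at least $c_Kk$ real eigenvalues
\[
\lambda\ge c_K\,D^{-(N-1)/4}e^{-D/2}.
\]
\end{corollary}

\begin{proof}
We have $\T\ge G(D+K)\sum_id_i\ge kD\,G(D+K)$. By \eqref{eq:G}, the ratio $G(D+K)/G(D)$ has a positive lower bound for $D\ge1$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Orbital Instability}

The wave $e^{it}u$ is orbitally stable if solutions of \eqref{eq:NLS} that start close to $u$ in $H^1$ exist for all $t\ge0$ and stay close to $\{e^{i\vartheta}u(\cdot+y):\vartheta\in\R,\ y\in\R^N\}$. Otherwise it is orbitally unstable. We use the following result.

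\begin{theorem}[Georgiev and Ohta \cite{GO12}]\label{thm:GO}
Let $f$ be given by \eqref{eq:power}, and let $u\in H^1(\R^N)$ be a nontrivial solution of \eqref{eq:stat}. If the linearization of \eqref{eq:NLS} about $e^{it}u$ has an eigenvalue with positive real part, then $e^{it}u$ is orbitally unstable.
\end{theorem}

\begin{corollary}\label{cor:orbital}
Let $N\ge2$ and let $f$ be given by \eqref{eq:power}. There is $\delta_0=\delta_0(N,p)>0$ such that every $\delta_0$-cluster is orbitally unstable.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:GO}.
\end{proof}

This includes the whole range $1<p<1+4/N$, in which the ground state is stable. The constructions of \cite{MPW12} and \cite{AMPW16} produce sequences of $\delta_n$-clusters with $\delta_n\to0$. The solutions in these sequences are therefore spectrally unstable for all large $n$, and orbitally unstable when the nonlinearity is a power. This conclusion uses the independence of $\delta_0$ from $k$, because the number of solitons varies along the sequences.

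\section{Future Directions}\label{S:future}

We have treated clusters with real profiles. If the solitons have arbitrary relative phases, currents can circulate along the bonds and the second variation no longer splits into $L_+$ and $L_-$. The formal reduced matrix is then symmetric only for an indefinite inner product. A nonzero matrix of this kind can be nilpotent, so a trace identity alone does not give an unstable eigenvalue. We do not know whether a complex cluster can be spectrally stable.

Our argument also does not cover excited states whose bumps overlap. There, the link between the force and the phase coupling in Lemma \ref{lem:interaction} is lost.

The estimates in Lemma \ref{lem:bonds} and Proposition \ref{prop:trace} use only the exponential form of the interaction and the virial identity. They may therefore be useful for other equilibria held together by exponential tails, such as configurations of magnetic vortices and antivortices in the Ginzburg--Landau model.

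\appendix
\section{Appendix}

\subsection{Proofs of Technical Results}

A solution of \eqref{eq:stat} in $H^1\cap L^\infty$ belongs to $H^3\cap C^2$ and has bounded gradient, so it tends to zero at infinity. For $Q\in\mathcal Q$, comparison with $e^{-|x|/2}$ outside a large ball shows that $Q$ decays exponentially. Then $y=r^{(N-1)/2}Q(r)$ solves $y''=(1+q)y$ with $q\in L^1(1,\infty)$. This equation has a basis of solutions asymptotic to $e^{r}$ and $e^{-r}$. Since $y$ is positive and decays,
\begin{equation}\label{eq:kappa}
\kappa_Q:=\lim_{r\to\infty}Q(r)/G(r)\in(0,\infty).
\end{equation}
In particular, $Q\le Ce^{-|x|}$. If $x\in\cell_i$ and $j\ne i$, then $|x-x_j|\ge D/2$. Definition \ref{def:cluster} and \eqref{eq:pack} therefore give
\begin{equation}\label{eq:close}
|u|\le\delta+Ce^{-\rho/2},\qquad \sup_{\cell_i}|u-\sigma_iQ_i(\cdot-x_i)|=o(1).
\end{equation}

\subsubsection{Proof of Lemma \ref{lem:basic}}\label{A:basic}

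\begin{proof}
\textit{Proof of a):} By \eqref{eq:close}, $|u|\le C$, and hence $|V|\le C|u|^\alpha$. Fix $s\in(\theta,1)$. There is a constant $R$ such that, for small $\delta$, we have $1-V\ge s^2$ on $U=\{\rho>R\}$. The function $Z=\sum_je^{-s|x-x_j|}$ satisfies
\[
L_-Z\ge(-\Delta+s^2)Z\ge0\quad\text{in }U,\qquad Z\ge e^{-sR}\quad\text{outside }U .
\]
Since $L_-u=0$ and $u$ vanishes at infinity, the maximum principle gives $|u|\le CZ$. By \eqref{eq:pack}, $|u|\le Ce^{-\theta\rho}$. The three bounds follow from Hypothesis \ref{hyp:f}, because $(1+\alpha)\theta\ge1+\alpha/2$ and $(2+\alpha)\theta\ge2+\alpha/4$.

\textit{Proof of b):} Let $L_\pm^Q$ denote the operators $L_\pm$ with $u$ replaced by $Q\in\mathcal Q$. The function $\partial_1Q$ lies in $\ker L_+^Q$ and changes sign, so zero is not the bottom of the spectrum of $L_+^Q$ \cite[\S XIII.12]{RS78}. Since $\mathcal Q$ is finite, there are $c_1\in(0,1)$ and $v_Q\in C_c^\infty$ with $\|v_Q\|=1$ and $\langle L_+^Qv_Q,v_Q\rangle\le-2c_1$. For small $\delta$, the function $v_{Q_i}(\cdot-x_i)$ is supported in the interior of $\cell_i$. There $f'(u)=f'(Q_i(\cdot-x_i))+o(1)$, by \eqref{eq:close} and because $f'$ is even. These $k$ functions have disjoint supports and span the required subspace.

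\textit{Proof of c):} Since $L_-^QQ=0$ and $Q>0$, zero is the lowest eigenvalue of $L_-^Q$, and it is simple and isolated. Choose $c_0\in(0,1/4]$ such that $L_-^Q\ge3c_0$ on $Q^\perp$ for every $Q\in\mathcal Q$.

For $D>4R$, take smooth functions $\chi_0,\dots,\chi_k$ with $\sum_i\chi_i^2=1$ and $\sum_i|\nabla\chi_i|^2\le CR^{-2}$, such that $\chi_0$ is supported in $\{\rho\ge R\}$ and $\chi_i$ is supported in $\{|x-x_i|\le2R\}$ for $i\ge1$. Fix $R$ so large that $CR^{-2}\le c_0$ and, by a), $|V|\le1/4$ on $\{\rho\ge R\}$. The IMS localization formula gives
\[
\langle L_-v,v\rangle=\sum_{i=0}^k\Big(\langle L_-\chi_iv,\chi_iv\rangle-\int|\nabla\chi_i|^2v^2\Big)\ge\sum_{i=0}^k\langle L_-\chi_iv,\chi_iv\rangle-c_0\|v\|^2 .
\]
Suppose that $v$ is orthogonal to the $k$ functions $\chi_iQ_i(\cdot-x_i)$. By \eqref{eq:close} and the choice of $R$, the $i$th term of the last sum is at least $2c_0\|\chi_iv\|^2$ for small $\delta$. Hence $L_-\ge c_0$ on a subspace of codimension $k$, and the min-max principle completes the proof.
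\end{proof}

\subsubsection{Proof of Lemma \ref{lem:interaction}}\label{A:interaction}

\begin{proof}
Fix $\beta>1$ and $K>0$, and consider functions $h$ with $|h(y)|\le Ke^{-\beta|y|}$. We claim that, as $r\to\infty$,
\begin{equation}\label{eq:far}
\frac{(G*h)(r\omega)}{G(r)}-\int h(y)e^{\omega\cdot y}dy\to0,\qquad
\frac{(\nabla G*h)(r\omega)}{G(r)}+\omega\int h(y)e^{\omega\cdot y}dy\to0,
\end{equation}
uniformly in $h$ and in the unit vector $\omega$. The region $|r\omega-y|\le1$ contributes $O(e^{-\beta r})$ to each convolution, which is negligible compared with $G(r)$. Outside this region, \eqref{eq:G} gives
\[
G(r\omega-y)+|\nabla G(r\omega-y)|\le C\,G(r)(1+|y|)^{(N-1)/2}e^{|y|},
\]
and the right side is integrable against $e^{-\beta|y|}$. For $y$ in a bounded set, \eqref{eq:G} also gives
\[
G(r\omega-y)/G(r)\to e^{\omega\cdot y},\qquad \nabla G(r\omega-y)/G(r)\to-\omega e^{\omega\cdot y},
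\]
uniformly in $y$ and $\omega$. This proves \eqref{eq:far}.

Applying \eqref{eq:far} to $Q=G*f(Q)$ and using \eqref{eq:kappa}, we find $\int f(Q)e^{\omega\cdot y}dy=\kappa_Q$ for every $\omega$. By \eqref{eq:close}, and because $\cell_i$ contains the ball of radius $D/2$ about $x_i$, we have $g_i(x_i+\cdot)=\sigma_if(Q_i)+o(1)$ uniformly on $\R^N$. Both $g_i(x_i+y)$ and $f(Q_i(y))$ are bounded by $Ce^{-(1+\alpha/2)|y|}$. Hence
\begin{equation}\label{eq:moment}
\int g_i(x_i+y)e^{\pm\omega\cdot y}dy=\sigma_i\kappa_{Q_i}+o(1).
\end{equation}
Now let $h(y)=\int g_i(x_i+\xi)\,g_j(x_j+\xi+y)\,d\xi$ and $\omega=(x_i-x_j)/d_{ij}$. By \eqref{eq:gi}, $|h(y)|\le Ce^{-(1+\alpha/4)|y|}$. A change of variables gives
\[
w_{ij}=(G*h)(d_{ij}\omega),\qquad P_{ij}=(\nabla G*h)(d_{ij}\omega).
\]
By Fubini's theorem and \eqref{eq:moment}, $\int h(y)e^{\omega\cdot y}dy=\sigma_i\sigma_j\kappa_{Q_i}\kappa_{Q_j}+o(1)$. The lemma follows from \eqref{eq:far}.
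\end{proof}

\subsection{An Explicit Example of a Stress Matrix}

We illustrate the trace argument on a finite frame; the example is not used in the proofs. Place six positive vertices on a regular hexagon and one negative vertex at its center. All twelve edges have the same length. Give the six sides the weight $w=1$ and the six spokes the weight $w=-1$, in agreement with the signs $\sigma_i\sigma_j$. The forces then balance at every vertex, and the weights sum to zero.

The constant vector lies in the kernel of $\Omega$. The vector equal to $-6$ at the center and $1$ on the hexagon has eigenvalue $-7$. For $m=1,\dots,5$, the $m$th Fourier mode on the hexagon, extended by zero to the center, has eigenvalue $1-2\cos(\pi m/3)$. Thus the spectrum of $\Omega$ is
\[
-7,\ 0,\ 0,\ 0,\ 2,\ 2,\ 3 .
\]
The trace vanishes, and the single negative eigenvalue is compensated by three positive ones.

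\end{document}
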